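\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\an}{\mathrm{an}}
\newcommand{\bir}{\mathrm{bir}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
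\DeclareMathOperator{\Frac}{Frac}

\title{Adjoint rings and the homotopy type of \\ rationally connected fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G22; Secondary 14M22, 14E30, 14F18}
\keywords{Berkovich spaces, rationally connected varieties, dual complexes, adjoint rings}

\begin{document}

\begin{abstract}
Let $f:X\longrightarrow Y$ be a surjection between smooth projective $k((t))$-varieties whose general geometric fiber is rationally connected, where $k$ is algebraically closed of characteristic $0$. Brown and Foster proved that $f^{\an}$ is a homotopy equivalence by following a dual complex through a tower of minimal model programs. We give a short proof in which no minimal model program is run. The homotopy is supplied by one explicit rational curve in the $\Proj$ of an adjoint ring, and Nadel vanishing shows that the analytification of this $\Proj$ maps to the dual complex.
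\end{abstract}

\maketitle

\section{Introduction}

In what follows, $k$ is an algebraically closed field of characteristic $0$, $R=k[[t]]$, and $K=k((t))$ with its $t$-adic norm. Varieties are integral, separated, and of finite type over a field. Divisors have integer coefficients unless they are called $\QQ$-divisors, and \emph{snc} stands for simple normal crossing. For a family of subsets $(F_i)_{i\in I}$ and for $J\subset I$, we write $F_J=\bigcap_{j\in J}F_j$.

\subsection{Rational curves as homotopies}
The Berkovich analytification of $\PP^1$ contains a canonical path from $0$ to $\infty$. A rational curve defined over the function field of a $K$-variety $X$ therefore produces a homotopy on the space of valuations of that field. Rational connectivity provides many rational curves, but in general only after a field extension.

\begin{question}
Is the homotopy type of $X^{\an}$ nevertheless insensitive to rationally connected fibers?
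\end{question}

Brown and Foster showed that it is. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[\cite{BF}]\label{main}
Suppose that $X$ and $Y$ are smooth projective $K$-varieties and that $f:X\longrightarrow Y$ is a surjective morphism whose general geometric fiber is rationally connected. Then $f^{\an}:X^{\an}\longrightarrow Y^{\an}$ is a homotopy equivalence.
\end{theorem}

This covers $\PP^n$-bundles and birational morphisms. For $Y=\Spec K$ it reads as follows.

\begin{corollary}[\cite{BF}]
A rationally connected smooth projective $K$-variety has contractible analytification.
\end{corollary}

Here is the idea. The space $X^{\an}$ retracts onto the nerve of the components $D_i$ of the special fiber of a suitable snc model. We enlarge the model to
\[
P=\Proj\bigoplus_{a,b}H^0(aH+bL),
\]
where $H$ is ample, $L$ is the log canonical divisor, and everything is taken relative to the base. An explicit rational curve in $P$ joins the generic point of $X$ to a subvariety of smaller dimension, or to $Y$ itself if $f$ is birational. The sections vanishing on $D_i$ cut out a closed set $F_i\subset P$, and the key point is that the $F_i$ have no more intersections than the $D_i$. So $P^{\an}$ maps to the same nerve, and the rational curve shows that the identity of the nerve factors, up to homotopy, through the smaller variety. Induction finishes the proof.

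The proof in \cite{BF} builds on work of de Fernex, Koll\'ar, and Xu \cite{dFKX}, who treated rationally connected degenerations over a curve. It uses their collapsing theorem for flips and divisorial contractions, and their theory of quotient-dlt pairs for Mori fiber spaces. It also needs a second minimal model program to partially resolve the base of each Mori fiber space, a comparison of the last model with the original base, and Greenberg approximation. Burke \cite[Theorem B]{Burke} has recently proved a general invariance theorem for dual complexes under rationally connected fibrations of complex varieties of klt type, again through a series of minimal model programs.

None of these steps occurs below. Besides resolution of singularities and basic facts on rational curves, we quote three general theorems: the retraction onto a skeleton, finite generation of adjoint rings, and Nadel vanishing. The first is also the starting point of \cite{BF}. The second is deep; it comes from \cite{BCHM}, on which all the proofs above depend (see \cite{CL} for an approach without the minimal model program), and we use it once, on a smooth variety. Our method does not give the finer results of \cite{dFKX,BF,Burke} on collapses and on rationally connected components of the special fiber.

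Several of our tools are borrowed. The scheme $P$ is a master space in the sense of Thaddeus \cite{Tha}; compare \cite{HK,Wlo}. The subvariety of smaller dimension plays the role of the base of the Mori fiber space in \cite{dFKX,BF}. Lemma \ref{division} is a relative of the Koll\'ar--Shokurov connectedness theorem. Its proof combines the Koszul complex proof of Skoda's theorem \cite[\S 9.6]{Laz} with the familiar device of weighting a pluricanonical divisor by $1-\frac1m$.

\subsection{Organization of the paper}
Section \ref{sec:skeleta} recalls skeleta and two elementary ways of producing homotopies. Section \ref{sec:rc} collects the algebraic background and proves the division lemma. In Section \ref{sec:master} we construct $P$. In Section \ref{sec:proof} we transfer it to $R$ and prove Theorem \ref{main}.

\section{Skeleta and nerves}\label{sec:skeleta}

\subsection{Birational points}
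For a $K$-variety $X$, let $X^{\bir}\subset X^{\an}$ be the subspace of norms on $K(X)$ extending the norm of $K$. A rational map $X\dashrightarrow Q$ induces a continuous map $X^{\bir}\longrightarrow Q^{\an}$, which we denote by the same letter.

\begin{lemma}\label{line}
Let $\psi:\PP^1_{K(X)}\longrightarrow Q$ be a $K$-morphism to a $K$-scheme of finite type, and let $\psi_0,\psi_\infty:X\dashrightarrow Q$ be its values at $0$ and $\infty$. Then $\psi_0$ and $\psi_\infty$ are homotopic as maps $X^{\bir}\longrightarrow Q^{\an}$.
\end{lemma}

\begin{proof}
The morphism $\psi$ extends to $U\times\PP^1$ for some dense affine open $U\subset X$. For $x\in U^{\an}$ and $0\le r<\infty$, the seminorm $\sum c_nz^n\mapsto\max_n|c_n|_x\,r^n$ on $\cO(U)[z]$ is a point of $(U\times\PP^1)^{\an}$ depending continuously on $(x,r)$. The same formula in $1/z$ and $1/r$ extends this family to $r=\infty$. Now compose with $\psi^{\an}$.
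\end{proof}

\subsection{Maps to nerves}
The \emph{nerve} $N(F)$ of a finite family of sets $(F_i)_{i\in I}$ is the subcomplex of the standard simplex in $\mathbb{R}^I$ whose faces are spanned by the $J\subset I$ with $F_J\neq\varnothing$. Two continuous maps to $N(F)$ are homotopic, by linear interpolation, if their values at each point lie in a common face.

Let $\cP$ be a proper $R$-scheme. The space $\cP_K^{\an}$ is compact Hausdorff. Sending a point to its center defines the reduction map $\red:\cP_K^{\an}\longrightarrow\cP_k$. This map is functorial in $\cP$, and the preimage of a closed set is open \cite[\S\S 2.4, 3.4]{Berk}. Hence, if finitely many closed sets $F_i$ cover $\cP_k$, a partition of unity for the open cover $(\red^{-1}F_i)$ is a continuous map
\[
\pi=(\pi_i):\cP_K^{\an}\longrightarrow N(F)
\qquad\text{such that}\qquad
\pi_i(x)>0\ \Longrightarrow\ \red(x)\in F_i .
\]
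We call any such map \emph{subordinate} to $(F_i)$.

\subsection{The skeleton of a good model}
A \emph{good model} of a smooth projective $K$-variety $X$ is a regular, flat, projective $R$-scheme $\cX$ with generic fiber $X$, such that the components $D_i$ of $\cX_k$ form an snc divisor and every nonempty $D_J$ is connected. Its dual complex $D(\cX_k)$ is then the nerve of $(D_i)$. Every projective model is dominated by a good one: resolve singularities, then blow up the strata in order of increasing dimension. In particular, every morphism of smooth projective $K$-varieties extends to suitable good models.

\begin{theorem}[Berkovich, Thuillier; see {\cite[\S 2.4]{Nic}, \cite[3.1.3--3.1.4]{NX}}]\label{skeleton}
For a good model $\cX$ of $X$ there are homotopy equivalences
\[
\Sk:D(\cX_k)\longrightarrow X^{\an}
\qquad\text{and}\qquad
\rho_{\cX}:X^{\an}\longrightarrow D(\cX_k)
\]
such that $\rho_{\cX}\circ\Sk=\mathrm{id}$, the image of $\Sk$ lies in $X^{\bir}$, and $\rho_{\cX}$ is subordinate to $(D_i)$.
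\end{theorem}

\section{Rationally connected fibrations and adjoint divisors}\label{sec:rc}

\subsection{Definitions and standard facts}
A smooth projective variety over an algebraically closed field of characteristic $0$ is \emph{rationally connected} if two general points lie in the image of a morphism from $\PP^1$. We use the following facts from \cite[\S\S II.3, IV.3]{Kol}. The property is insensitive to extension of the algebraically closed ground field, and it passes to the target of a dominant rational map. In a smooth projective family over a connected base, it holds for all geometric fibers if it holds for one. Finally, a rationally connected variety of positive dimension contains a free rational curve. On such a curve the canonical divisor has degree at most $-2$, and every effective divisor has nonnegative degree.

\begin{definition}
A \emph{rationally connected fibration} is a projective surjective morphism of varieties in characteristic $0$, with smooth source, whose geometric generic fiber is rationally connected.
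\end{definition}

The morphism in Theorem \ref{main} is a rationally connected fibration, by generic smoothness and the facts above. A rationally connected fibration of relative dimension $0$ is birational.

\subsection{Finite generation and vanishing}
For the rest of this section, $g:V\longrightarrow W$ is a projective surjective morphism of quasi-projective $k$-varieties, $V$ is smooth, and $\Delta$ is a reduced snc divisor on $V$. Call a divisor \emph{adjoint} if it has the form
\[
m(K_V+\Delta)+A,\qquad\text{with $m\ge1$ an integer and $A$ a $g$-ample divisor.}
\]

\begin{theorem}[{\cite[Corollary 1.1.9]{BCHM}}]\label{fg}
If $G_1,\dots,G_r$ are adjoint, then the $\cO_W$-algebra $\bigoplus_{n\in\mathbb{N}^r}g_*\cO_V(\sum n_iG_i)$ is finitely generated.
\end{theorem}

To match the formulation in \cite{BCHM}, take $W$ affine and normal, and write $G_i\sim_{\QQ}m_i(K_V+\Delta+A_0+A_i)$ with general effective ample $\QQ$-divisors $A_0,A_1,\dots,A_r$. Rescaling the divisors and changing them by $\QQ$-linear equivalence does not affect finite generation \cite[\S 2]{CL}.

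For an effective $\QQ$-divisor $\Gamma$ on $V$, the multiplier ideal is $\cJ(\Gamma)=\nu_*\cO_{V'}(K_{V'/V}-\lfloor\nu^*\Gamma\rfloor)$, where $\nu:V'\longrightarrow V$ is a log resolution \cite[\S 9.2]{Laz}. It is local on $V$, and it shrinks as $\Gamma$ grows. For an effective divisor $\Sigma$ and a rational number $0\le c<1$, we have $\cJ(\Sigma+c\Delta)=\cO_V(-\Sigma)$.

\begin{theorem}[Nadel vanishing; see {\cite[\S 9.4]{Laz}, \cite[Theorem 1-2-3]{KMM}}]\label{nadel}
If $G$ is a divisor and $G-K_V-\Gamma$ is $g$-ample, then $R^pg_*\big(\cO_V(G)\otimes\cJ(\Gamma)\big)=0$ for all $p>0$.
\end{theorem}

\subsection{A division lemma}
Divisors with no common point generate the unit ideal locally. For sections of adjoint divisors, the same is true globally over $W$.

\begin{lemma}\label{division}
Let $(B_j)_{j\in J}$ be a finite family of reduced divisors contained in $\Delta$, with $B_J=\varnothing$. Then for every adjoint divisor $G$,
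\[
g_*\cO_V(G)=\sum_{j\in J}g_*\cO_V(G-B_j).
\]
\end{lemma}

\begin{proof}
We may assume that $W$ is affine. Write $G=m(K_V+\Delta)+A$, and let $\sigma$ be a nonzero section of $\cO_V(G)$, with divisor of zeros $\Sigma$. For a small rational $\delta>0$ and each $S\subset J$, put
\[
\Gamma_S=\Big(1-\frac1m\Big)\Sigma+(1-\delta)\Delta+\delta\sum_{j\in S}B_j,
\qquad
\cG_S=\cO_V(G)\otimes\cJ(\Gamma_S).
\]
The $\QQ$-divisor
\[
G-K_V-\Gamma_S\ \sim_{\QQ}\ \frac1mA+\delta\Big(\Delta-\sum_{j\in S}B_j\Big)
\]
is ample, so the sheaves $\cG_S$ have no higher cohomology by Theorem \ref{nadel}. The inclusions $\cG_{S\cup\{j\}}\subset\cG_S$, with Koszul signs, form a complex
\[
0\longrightarrow\cG_J\longrightarrow\cdots\longrightarrow\bigoplus_{|S|=2}\cG_S\longrightarrow\bigoplus_{j\in J}\cG_{\{j\}}\longrightarrow\cG_\varnothing\longrightarrow0 .
\]
On $V\setminus B_j$ we have $\cG_{S\cup\{j\}}=\cG_S$ for all $S$, so there the complex is the cone of an identity map. These open sets cover $V$, so the complex is exact. Since its terms are acyclic, it stays exact on global sections. Thus $H^0(V,\cG_\varnothing)=\sum_jH^0(V,\cG_{\{j\}})$.

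Now $\Gamma_\varnothing\le\Sigma+(1-\delta)\Delta$, so $\cJ(\Gamma_\varnothing)\supset\cO_V(-\Sigma)$ and $\sigma\in H^0(V,\cG_\varnothing)$. On the other hand $\Gamma_{\{j\}}\ge B_j$, so $\cG_{\{j\}}\subset\cO_V(G-B_j)$.
\end{proof}

\section{The master space}\label{sec:master}

\subsection{Enlarging a variety without enlarging the nerve}
Let $g:V\longrightarrow W$ be a rationally connected fibration of quasi-projective $k$-varieties, and let $t$ be a nonzero regular function on $W$. Assume that the zero set of $t$ on $V$ is an snc divisor $\Delta$. Write $\Delta=\bigcup_{i\in I}B_i$ as a finite union of reduced divisors, which may share components. Let $\eta$ be the generic point of $W$, and let $W^\circ$ be the smooth locus of $W\setminus\{t=0\}$.

\begin{proposition}\label{master}
There is a projective $W$-scheme $P$ containing $V$ as a closed $W$-subscheme, together with closed subsets $F_i\subset P$, a closed subscheme $Z\subset P$, and a $W$-morphism $\phi:\PP^1_{k(V)}\longrightarrow P$, such that:
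\begin{itemize}
\item[{\bf (i)}] $F_i$ contains $B_i$ and lies over $g(B_i)$, and the $F_i$ cover the zero set of $t$ in $P$.
\item[{\bf (ii)}] If $B_J=\varnothing$, then $F_J=\varnothing$.
\item[{\bf (iii)}] $\phi(0)$ is the generic point $\Spec k(V)\longrightarrow V$, and $\phi(\infty)$ lies in $Z$.
\item[{\bf (iv)}] If $\dim V_\eta>0$, then $\dim Z_\eta<\dim V_\eta$. If $\dim V_\eta=0$, then $Z\longrightarrow W$ is an isomorphism over $W^\circ$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $L=K_V+\Delta$, and choose a divisor $H$ such that $H$ and $H-L$ are $g$-ample. Let $q\ge1$ be an integer, to be specified in the proof of (iv). Define
\[
\cA=\bigoplus_{0\le b\le qa}\cA_{a,b},\qquad \cA_{a,b}=g_*\cO_V(aH+bL).
\]
For $a>0$, the divisor $aH+bL=(a+b)L+a(H-L)$ is adjoint. The algebra $\cA$ is a quotient of the algebra of Theorem \ref{fg} for the divisors $H,H+L,\dots,H+qL$, so it is finitely generated. Grade it by $a$. Then $P=\Proj_W\cA$ is projective over $W$.

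By finite generation, the ratio $b/a$ attains a maximum $\tau$ among the nonzero pieces $\cA_{a,b}$ with $a>0$. We have $\tau>0$ because $H+\varepsilon L$ is $g$-ample for small $\varepsilon$. The two extreme algebras $\bigoplus_{b=0}\cA_{a,b}$ and $\bigoplus_{b=\tau a}\cA_{a,b}$ are quotients of $\cA$, so they define closed subschemes of $P$. The first is $V$, and we call the second $Z$. Let $F_i$ be the zero set of the homogeneous ideal
\[
\cI_i=\bigoplus_{0\le b\le qa}g_*\cO_V(aH+bL-B_i).
\]

{\bf (i)} The terms of $\cI_i$ with $b=0$ vanish on $B_i$, so $B_i\subset F_i$. The term with $a=0$ contains the ideal of $g(B_i)$ in $\cO_W$, so $F_i$ lies over $g(B_i)$. If $e$ is an integer with $e\Delta\ge\operatorname{div}_V(t)$, then $(\prod_i\cI_i)^e\subset t\cA$. Hence the $F_i$ cover the zero set of $t$.

{\bf (ii)} If $B_J=\varnothing$, then by Lemma \ref{division} the ideal $\sum_{j\in J}\cI_j$ contains every $\cA_{a,b}$ with $a>0$. Its zero set $F_J$ is therefore empty.

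{\bf (iii)} Choose an integer $n>0$ with $n\tau\in\mathbb{Z}$. Regard sections of $\cA_{a,b}$ as rational functions on $V$, and define a ring homomorphism
\[
\cA_\eta\longrightarrow k(V)[z_0,z_1],\qquad
\sigma\longmapsto\sigma\, z_0^{\,n(\tau a-b)}z_1^{\,nb}\quad\text{for }\sigma\in(\cA_{a,b})_\eta .
\]
It multiplies degrees by $n\tau$. The two extreme algebras supply nonzero scalar multiples of a positive power of $z_0$ and of a positive power of $z_1$ in its image. It therefore defines a morphism $\phi:\PP^1_{k(V)}\longrightarrow P$. At $0=[1:0]$ only the terms with $b=0$ survive, and they give the generic point of $V$. At $\infty=[0:1]$ only the terms with $b=\tau a$ survive, so $\phi(\infty)$ lies in $Z$.

{\bf (iv)} Suppose that $\dim V_\eta>0$. Take $q=H\cdot C$, where $C$ is a free rational curve in the geometric generic fiber. As $\Delta$ misses this fiber, $L\cdot C\le-2$. If $\cA_{a,b}\ne0$, then $0\le(aH+bL)\cdot C\le qa-2b$, and so $\tau<q$. It follows that $H+\tau L$ is not big on $V_\eta$. Otherwise $H+\tau'L$ would be big there for some rational $\tau'$ with $\tau<\tau'<q$, contradicting the maximality of $\tau$. Since $\dim Z_\eta$ is the Iitaka dimension of $H+\tau L$ on $V_\eta$, it is less than $\dim V_\eta$.

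Suppose that $\dim V_\eta=0$, so that $g$ is birational, and work over $W^\circ$. There $L=K_V=g^*K_{W^\circ}+E$, where $E$ is exceptional and contains every exceptional prime divisor with positive coefficient. Also $H=g^*g_*H-E'$ with $E'$ exceptional. Take $q$ with $qE\ge E'$. Then $H+qL$ is the sum of a pullback $g^*M$ and an effective exceptional divisor, so $\cA_{a,qa}=\cO_{W^\circ}(aM)$. Hence $\tau=q$, and over $W^\circ$ we get $Z=\Proj\bigoplus_a\cO_{W^\circ}(aM)=W^\circ$.
\end{proof}

\section{Homotopy type of the analytification}\label{sec:proof}

\subsection{Spreading out}
Let $f:X\longrightarrow Y$ be a rationally connected fibration of smooth projective $K$-varieties. Extend it to a morphism $\mathfrak{f}:\cX\longrightarrow\cY$ of good models, and let $(D_i)_{i\in I}$ be the components of $\cX_k$. Proposition \ref{master} places no condition on the dimension or singularities of $W$, so it transfers to $R$ by base change.

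\begin{corollary}\label{overR}
There is a projective $\cY$-scheme $\cP$, a cover of $\cP_k$ by closed sets $(\cF_i)_{i\in I}$, and a $Y$-morphism $\psi:\PP^1_{K(X)}\longrightarrow\cP_K$, such that:
\begin{itemize}
\item[{\bf (a)}] $\cF_i$ lies over $\mathfrak{f}(D_i)$, and $N(\cF)\subset D(\cX_k)$.
\item[{\bf (b)}] If $x\in X^{\bir}$ and $\red(x)\in D_i$, then $\red(\psi_0(x))\in\cF_i$.
\item[{\bf (c)}] The closure $X'$ of the image of $\psi_\infty:X\dashrightarrow\cP_K$ either has dimension less than $\dim X$ or maps isomorphically to $Y$.
\end{itemize}
\end{corollary}

\begin{proof}
By \cite[\S 8]{EGA}, $\mathfrak{f}$ is the base change of a morphism $f_0:X_0\longrightarrow W$ of projective schemes over a finitely generated $k[t]$-subalgebra $R_0\subset R$, and the $D_i$ are the preimages of closed sets $D_i^0\subset X_0$. After enlarging $R_0$, the union of the $D_i^0$ is the zero set of $t$, and $D^0_J=\varnothing$ whenever $D_J=\varnothing$. Replace $X_0$ and $W$ by the scheme-theoretic images of $\cX$ and $\cY$. This does not alter their base changes to $R$. They are now quasi-projective $k$-varieties, and the generic fiber of $f$ comes from that of $f_0$ by the field extension $k(W)\subset K(Y)$.

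Choose a projective resolution $\mu:V\longrightarrow X_0$ such that the sets $B_i=\mu^{-1}(D_i^0)$ are divisors with snc union. Then $V\longrightarrow W$ is a rationally connected fibration, and we apply Proposition \ref{master} to it. Set $\cP=P\times_W\cY$, let $\cF_i$ be the preimage of $F_i$, and let $\psi$ be induced by $\phi$ and the inclusion $k(V)\subset K(X)$. Since $\cX=X_0\times_W\cY$, the preimage of $f_0(D_i^0)$ in $\cY$ is $\mathfrak{f}(D_i)$. So (i) and (ii) show that the $\cF_i$ cover $\cP_k$ and satisfy (a).

For (b), the valuation ring of $x$ contains $R_0$, so it has a center $c$ on the proper $R_0$-scheme $V$. By uniqueness of centers, $\mu(c)$ is the image of $\red(x)$ in $X_0$. Hence $c\in B_i\subset F_i$. By (iii), $c$ is also the image of $\red(\psi_0(x))$ in $P$.

For (c), the variety $X'$ lies in $Z\times_WY$ and dominates $Y$. If $\dim X>\dim Y$, then (iv) gives $\dim X'<\dim X$. Suppose that $\dim X=\dim Y$. The scheme $W\otimes_{R_0}\Frac R_0$ is smooth over $\Frac R_0$, because its base change to $K$ is $Y$. So $Y$ maps into $W^\circ$, and (iv) gives $X'=Z\times_WY=Y$.
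\end{proof}

\subsection{Proof of the main theorem}
It remains to compare maps to the two dual complexes.

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $\dim X-\dim Y$ and keep the notation of Corollary \ref{overR}. Let $X_1\longrightarrow X'$ be a projective resolution, taken to be the identity if $X'$ is smooth. We obtain a dominant rational map $h:X\dashrightarrow X_1$ and morphisms $u:X_1\longrightarrow\cP_K$ and $f_1:X_1\longrightarrow Y$, with $\psi_\infty=u\circ h$ and $f=f_1\circ h$. The geometric generic fiber of $f$ dominates that of $f_1$, so $f_1$ is a rationally connected fibration. By (c), it is an isomorphism or has smaller relative dimension than $f$. In either case $f_1^{\an}$ is a homotopy equivalence.

Choose a map $\pi:\cP_K^{\an}\longrightarrow N(\cF)\subset D(\cX_k)$ subordinate to $(\cF_i)$. Let $(E_l)$ be the components of $\cY_k$, and for each $i$ choose $l(i)$ with $\mathfrak{f}(D_i)\subset E_{l(i)}$. The assignment $i\mapsto l(i)$ defines a simplicial map $\gamma$ of dual complexes. Consider
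\[
D(\cX_k)\xrightarrow{\ \alpha\,=\,h\circ\Sk\ }X_1^{\an}\xrightarrow{\ \beta\,=\,\pi\circ u^{\an}\ }D(\cX_k)\xrightarrow{\ \ \gamma\ \ }D(\cY_k).
\]

\emph{The map $\beta\circ\alpha$ is homotopic to the identity.} By Lemma \ref{line}, the map $\beta\circ\alpha=\pi\circ\psi_\infty\circ\Sk$ is homotopic to $\pi\circ\psi_0\circ\Sk$. Let $p\in D(\cX_k)$ and $x=\Sk(p)$. By (a), the set $\{i:\red(\psi_0(x))\in\cF_i\}$ spans a face of $D(\cX_k)$. This face contains $\pi(\psi_0(x))$ because $\pi$ is subordinate to $(\cF_i)$. It contains $p=\rho_{\cX}(x)$ by (b), because $\rho_{\cX}$ is subordinate to $(D_i)$. Linear interpolation gives the homotopy.

\emph{The map $\gamma\circ\beta$ is homotopic to $\rho_{\cY}\circ f_1^{\an}$.} For $x\in X_1^{\an}$, the set $\{l:\red(f_1^{\an}(x))\in E_l\}$ spans a face of $D(\cY_k)$ containing $\rho_{\cY}(f_1^{\an}(x))$. If the $i$th coordinate of $\beta(x)$ is positive, then $\red(u^{\an}(x))\in\cF_i$, and so $\red(f_1^{\an}(x))\in E_{l(i)}$ by (a). Hence the same face contains $\gamma(\beta(x))$, and we interpolate again.

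The first statement gives $\beta$ a right homotopy inverse. The second gives it a left homotopy inverse, since $\rho_{\cY}\circ f_1^{\an}$ is a homotopy equivalence. So $\beta$ is a homotopy equivalence, and therefore so is $\alpha$. Finally,
\[
f^{\an}\circ\Sk=f_1^{\an}\circ\alpha ,
\]
and $\Sk$ is a homotopy equivalence by Theorem \ref{skeleton}. Thus $f^{\an}$ is a homotopy equivalence.
\end{proof}

\end{document}
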